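\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Sdr}{\mathcal{S}\mathrm{DR}}
\newcommand{\Fre}{\mathrm{Fre}}
\newcommand{\Cons}{\mathrm{Cons}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rK}{\mathrm{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An Elementary Proof of the Relative de Rham Theorem for Nash Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
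\maketitle

\begin{abstract}
Aizenbud and Carmeli attached to every constructible complex on a Nash manifold a complex of Fr\'echet spaces, well defined up to homotopy and with Hausdorff cohomology. For a Nash submersion $\phi\colon X\to Y$, they showed that the complex attached to $R\phi_!\RR_X$ is the Schwartz relative de Rham complex of $\phi$. Their proof uses cosheaves on $\infty$-topoi. We give a short classical proof. It rests on one observation: a constant matrix acting on a sum of Schwartz spaces of open sets has a continuous linear section over its image. This gives both the functor and the Hausdorffness, and it reduces the de Rham theorem to a double complex argument.
\end{abstract}

\tableofcontents

\section{Introduction}

On a Nash manifold it makes sense to ask that a function decay rapidly, and the resulting Schwartz functions behave much like functions with compact support. For example, the de Rham complex of Schwartz forms computes cohomology with compact support \cite{AG10,Pr}.

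The relative situation is more delicate. The topology of the fibers of a Nash submersion can jump, and the cohomology of its Schwartz relative de Rham complex is usually infinite-dimensional. Aizenbud and Carmeli \cite{AC} determined this complex up to continuous homotopy. To do so they developed sheaves, cosheaves and relative shape theory on $\infty$-topoi, compared the semi-algebraic topology with the classical one, and proved a separate criterion for closed images.

The purpose of this paper is to prove their theorem without these tools. We use textbook semi-algebraic geometry and sheaf theory, together with two basic properties of Schwartz sections that are stated in \S\ref{sec:schwartz}. No result of \cite{AC} is assumed.

\subsection{Main Results}

Let $Y$ be a Nash manifold, not necessarily affine, and let $E$ be a Nash vector bundle on $Y$. We write $\rD_c(Y)$ for the bounded derived category of sheaves of real vector spaces on $Y$ with semi-algebraically constructible cohomology. We write $\rK^b(\Fre)$ for the category of bounded complexes of Fr\'echet spaces, with continuous chain maps modulo continuous homotopy. A Nash submersion $\phi\colon X\to Y$ has a Schwartz relative de Rham complex
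\[
\Sdr(\phi,E):=\Sc(X,\Omega^\bullet_\phi\otimes\phi^*E),
\]
with $q$-forms in degree $q$. The following is the main theorem of \cite{AC}, in its form with coefficients.

\begin{introthm}[Aizenbud--Carmeli]\label{main}
There is a triangulated functor $\Sc_E\colon\rD_c(Y)\to\rK^b(\Fre)$ such that:
\begin{enumerate}
\item $\Sc_E(R\phi_!\RR_X)\simeq\Sdr(\phi,E)$ in $\rK^b(\Fre)$, for every Nash submersion $\phi\colon X\to Y$.
\item The cohomology spaces of $\Sc_E(F)$ are Hausdorff, for every $F\in\rD_c(Y)$.
\end{enumerate}
\end{introthm}

In particular, $\Sdr(\phi,E)$ has Hausdorff cohomology. The twisted, local and $\infty$-categorical forms of the theorem come out of the same proof; see \S\ref{sec:end}. The new ingredient is the following.

\begin{introthm}[Theorem \ref{split}]\label{introsplit}
Let $U_1,\dots,U_r\subseteq Y$ be open semi-algebraic sets and let $f$ be a real $r'\times r$ matrix. The map
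\[
f\colon\bigoplus_{i=1}^r\Sc(U_i,E)\to\Sc(Y,E)^{r'}
\]
has closed image, and it has a continuous linear section over its image.
\end{introthm}

\subsection{Related Work}

The closest work is \cite{AC}, and several of our ingredients are taken from it: resolutions by sums of sheaves $\RR_U$, covers by families of intervals, and the Poincar\'e lemma for such families. The device of removing a closed stratum with a cut-off function and a pseudo-inverse matrix comes from \cite[\S6.3]{AC}, where it is combined with an approximation argument to prove that images are closed. Our observation is that this device, applied to a space defined by conditions on Taylor series, produces a continuous linear section. In \cite[\S1.3.1]{AC} the authors consider defining $\Sc_E$ by resolutions, and name independence of the resolution as the point for which they need $\infty$-categories. The section settles that point directly.

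Extending a functor from open sets to constructible sheaves by resolutions goes back to Kashiwara \cite{Ka} and to the Whitney functor of Kashiwara and Schapira \cite{KS96}. So does the computation of direct images using open sets whose fibers are intervals. Prelli \cite{Pr}, who proved the absolute de Rham theorem for non-affine Nash manifolds, suggested adapting these constructions to the Nash setting. They describe complexes up to quasi-isomorphism, which is weaker than what Theorem \ref{main} requires (see Remark \ref{borel}). Locally trivial fibrations of affine Nash manifolds are treated in \cite{AG10}.

The remaining ideas are classical. Section \ref{sec:cons} is a version of \cite[\S8.1]{KS90}, and Proposition \ref{towers} is a relative of Wilkie's theorem on covers by open cells \cite{Wi}. The homotopy in Proposition \ref{poincare} is the usual one for compact supports \cite[\S4]{BT}, and the double complex argument is modeled on Weil's \cite{We}.

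\subsection{Outline of the Proof}

\subsubsection{Splitting and Hausdorffness}
If $\beta$ is in the image of the map in Theorem \ref{introsplit}, then its Taylor coefficients at a point $x$ lie in the span of those columns of $f$ for which $x\in U_i$. This is a closed condition. We show that it is also sufficient, by solving $f\alpha=\beta$ one stratum at a time. Every step is linear and continuous in $\beta$.

\subsubsection{Constructing the Functor}
We resolve a constructible complex by sums of sheaves $\RR_U$ and replace each $\RR_U$ by $\Sc(U,E)$. The description of the image shows that this procedure preserves acyclicity, and the sections assemble into a contracting homotopy. Hence $\Sc_E$ exists as an ordinary left derived functor with values in the homotopy category.

\subsubsection{Relative de Rham Theorem}
We choose a resolution $P\to\RR_X$ whose open sets are iterated families of intervals over $Y$. On such a set $W$, fiber integration identifies the de Rham complex with $\Sc(\phi(W),E)$, and $R\phi_!\RR_W$ with $\RR_{\phi(W)}$, up to the same shift. The double complex $\Sc(P,\Omega_\phi^\bullet\otimes\phi^*E)$ therefore computes $\Sdr(\phi,E)$ in one direction and $\Sc_E(R\phi_!\RR_X)$ in the other.

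\section{Semi-algebraic Geometry}

In this section we prepare two kinds of covers: by stars of simplices, and by towers of intervals.

Nash manifolds are as in \cite{AG08} and are Hausdorff. All our statements reduce to connected components, so we take manifolds to be of pure dimension. An \emph{open set} is an open semi-algebraic set, a \emph{cover} is a finite cover by open sets, and an \emph{isomorphism} of manifolds is a Nash diffeomorphism. Connected sets are non-empty. We use freely the Tarski--Seidenberg theorem, cylindrical decomposition and the finiteness of the number of connected components \cite[Chapter 2]{BCR}.

\subsection{Triangulations}

A \emph{triangulation} of a Nash manifold $X$ is a semi-algebraic homeomorphism of $X$ with a union of open simplices of a finite simplicial complex. We denote by $\Sigma$ the set of these open simplices, viewed as subsets of $X$, and write $\sigma\le\tau$ if $\sigma$ is a face of $\tau$. The closure $\overline\tau$ in $X$ is the union of the $\sigma\in\Sigma$ with $\sigma\le\tau$. The \emph{star} $\sigma^\star$ is the union of the $\tau\in\Sigma$ with $\tau\ge\sigma$; it is open and connected.

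\begin{prop}\label{triang}
Given finitely many semi-algebraic subsets of $X$, there is a triangulation of $X$ in which each of them is a union of simplices.
\end{prop}

\begin{proof}
The same statement for a compact semi-algebraic set is \cite[Theorem 9.2.1]{BCR}, so it is enough to embed $X$ semi-algebraically in such a set. Cover $X$ by open sets $X_i$ with closed Nash embeddings $e_i\colon X_i\to\RR^\ell$. Extend $e_i$ to a map $X\to S^\ell=\RR^\ell\cup\{\infty\}$ by sending $X\setminus X_i$ to $\infty$. The extension is continuous, since compact subsets of $\RR^\ell$ have compact, hence closed, preimages. The product of the $e_i$ is the required embedding: on the part of its image where the $i$-th coordinate is finite, its inverse is given by $e_i^{-1}$.
\end{proof}

\subsection{Nash Submersions}

We need the local form of a submersion on a finite cover. This is standard (compare \cite[\S9.3]{BCR}), and the proof is short.

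\begin{lem}\label{etale}
Let $M\subseteq\RR^\ell$ be a Nash submanifold and let $h\colon M\to\RR^d$ be a Nash local diffeomorphism. Then $M$ has a cover by open sets on which $h$ is injective, and hence an open embedding.
\end{lem}

\begin{proof}
Replacing $M$ by the graph of $h$, we may assume that $h$ is the restriction of a coordinate projection. Its fibers are finite, so a cylindrical decomposition splits $M$ into finitely many cells, each mapped homeomorphically onto its image.

For such a cell $C$, let $M_C$ be the set of points of $M$ that are strictly closer to $C$ than all other points of their fiber. This set is semi-algebraic and $h$ is injective on it, so it suffices to show that its interior in $M$ contains $C$. If not, there are points $x_k\to c\in C$ and $x_k'\ne x_k$ with $h(x_k')=h(x_k)$ and $\dist(x_k',C)\le\dist(x_k,C)$. Choose $c_k\in C$ with $|x_k'-c_k|\to0$. Then $h(c_k)\to h(c)$, so $c_k\to c$ and $x_k'\to c$. This contradicts the injectivity of $h$ near $c$.
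\end{proof}

\begin{corl}\label{local}
Let $\phi\colon X\to Y$ be a Nash submersion of relative dimension $n$, with $\dim Y=m$. Then $X$ has a cover by open sets $U$ for which $U\to\phi(U)$ is isomorphic to the projection of an open subset of $\RR^m\times\RR^n$ onto its image in $\RR^m$.
\end{corl}

\begin{proof}
Suppose first that $Y$ is open in $\RR^m$. We may assume that $X\subseteq\RR^\ell$. Then $X$ is covered by the open sets on which one of the maps $(\phi,x_{i_1},\dots,x_{i_n})$ is a local diffeomorphism, and Lemma \ref{etale} applies. This case, applied to the map from $Y$ to a point, shows that any $Y$ has a cover by copies of open subsets of $\RR^m$. The general case follows.
\end{proof}

\subsection{Towers of Intervals}

\begin{defn}
A \emph{band} over an open set $V\subseteq\RR^N$ is an open set $W$ with
\[
V\times[0,1]\subseteq W\subseteq V\times\RR
\]
whose fibers over $V$ are intervals. A \emph{standard tower} is a sequence of projections $W_n\to\dots\to W_0$, where $W_0\subseteq\RR^m$ is open and connected, and $W_k\subseteq\RR^{m+k}$ is a band over $W_{k-1}$. For a Nash submersion $\phi\colon X\to Y$, an open set $W\subseteq X$ is a \emph{tower} if $W\to\phi(W)$ is isomorphic to the map $W_n\to W_0$ of a standard tower.
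\end{defn}

A band retracts linearly onto $V\times\{0\}$. Hence a tower is connected, and its fibers over $\phi(W)$ are contractible.

\begin{lem}\label{bands}
Every open set $U\subseteq\RR^N\times\RR$ has a cover by open sets that are isomorphic, over $\RR^N$, to bands.
\end{lem}

\begin{proof}
We first claim that there are finitely many Nash functions $a\colon V_a\to\RR$, with $V_a\subseteq\RR^N$ open, whose graphs lie in $U$ and together meet every connected component of every fiber $U_y$.

In each component $(u,v)$ of each fiber, select the point $\frac{u+v}{2}$, $u+1$, $v-1$ or $0$, according to which endpoints are finite. The selected points form a semi-algebraic set $\Gamma\subseteq U$ with finite fibers. Describe $\Gamma$ by sign conditions on a finite set $\Pi$ of polynomials in $(y,t)$, enlarged so as to be stable under $\partial_t$. Let $(y,t)\in\Gamma$. Since $t$ is isolated in $\Gamma_y$, it is a root of a non-zero polynomial $p(y,\cdot)$ with $p\in\Pi$. After replacing $p$ by a derivative, this root is simple. Thus $\Gamma$ lies in the union of the Nash hypersurfaces
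\[
U\cap\{p=0,\ \partial_tp\ne0\},\qquad p\in\Pi.
\]
Each of them projects to $\RR^N$ by a local diffeomorphism, so the claim follows from Lemma \ref{etale}.

For each $a$, let $U_a$ be the set of $(y,t)\in V_a\times\RR$ such that the closed segment from $(y,a(y))$ to $(y,t)$ lies in $U$. It is semi-algebraic, and it is open because the segment is compact. Its fiber over $y\in V_a$ is the component of $U_y$ containing $a(y)$, so the sets $U_a$ cover $U$.

Now apply the claim to $\{(y,t)\in U_a: t>a(y)\}$. We get finitely many Nash functions $b\colon V_b\to\RR$ with graphs in $U_a$, such that $b>a$ and the $V_b$ cover $V_a$. The coordinate $(t-a(y))/(b(y)-a(y))$ turns the part of $U_a$ over $V_b$ into a band.
\end{proof}

\begin{prop}\label{towers}
Let $\phi\colon X\to Y$ be a Nash submersion. Every open set $U\subseteq X$ is a finite union of towers.
\end{prop}

\begin{proof}
By Corollary \ref{local} we may assume that $U\subseteq\RR^m\times\RR^n$ and that $\phi$ is the projection. We use induction on $n$. For $n=0$, take the connected components of $U$. For $n>0$, Lemma \ref{bands} lets us assume that $U$ is a band over some $V\subseteq\RR^{m+n-1}$. Cover $V$ by towers. The part of $U$ over each of them is a tower.
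\end{proof}

\section{Constructible Sheaves}\label{sec:cons}

In this section we express $\rD_c(X)$ in terms of open sets. Sheaves are sheaves of real vector spaces for the classical topology of $X$, and $\rD(X)$ is their derived category. For a locally closed set $Z$, we write $\RR_Z$ for the constant sheaf on $Z$ extended by zero.

A sheaf is \emph{constructible} if it is locally constant of finite rank on each stratum of a finite semi-algebraic stratification. It is \emph{adapted} to a triangulation if it is constant of finite rank on each simplex. By Proposition \ref{triang}, any finite set of constructible sheaves is adapted to a single triangulation. Kernels and cokernels of maps of adapted sheaves are adapted, so constructible sheaves form an abelian category $\Cons(X)$.

\subsection{Sheaves on a Triangulation}

Fix a triangulation $\Sigma$ of $X$. A \emph{star complex} is a bounded complex whose terms are finite sums of the sheaves $\RR_{\sigma^\star}$.

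\begin{prop}\label{stars}
\leavevmode
\begin{enumerate}
\item Every adapted sheaf is a quotient of a finite sum of sheaves $\RR_{\sigma^\star}$.
\item If $Q$ is a star complex and $C$ is a bounded complex of adapted sheaves, then $\Hom_{\rD(X)}(Q,C)$ is the space of homotopy classes of chain maps $Q\to C$.
\item Every bounded complex with adapted cohomology sheaves is isomorphic in $\rD(X)$ to a star complex.
\end{enumerate}
\end{prop}

\begin{proof}
Listing the simplices in order of decreasing dimension gives every adapted sheaf $F$ a finite filtration with quotients $\RR_\tau$, where $\tau$ ranges over simplices on which $F$ is non-zero. We claim that
\begin{equation}\label{stalk}
R\Gamma(\sigma^\star,F)\xrightarrow{\ \sim\ }F_x\qquad\text{for }x\in\sigma.
\end{equation}
For $F=\RR_{\overline\tau}$, the left side is the cohomology of $\sigma^\star\cap\overline\tau$. This set is star-shaped about $x$ if $\sigma\le\tau$ and is empty otherwise, so \eqref{stalk} holds. The exact sequences
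\[
0\to\RR_\tau\to\RR_{\overline\tau}\to\RR_{\overline\tau\setminus\tau}\to0
\]
then give \eqref{stalk} for $F=\RR_\tau$ by induction on $\dim\tau$. The filtration gives it for every $F$.

By \eqref{stalk}, we have $\Hom(\RR_{\sigma^\star},F)=F_x$ for every $x\in\sigma$, and (1) follows. We also get $\Hom_{\rD(X)}(\RR_{\sigma^\star},F[k])=0$ for $k\ne0$. This is (2) for complexes with a single non-zero term. The general case follows by the five lemma and induction on the lengths of $Q$ and $C$.

By (2), the objects isomorphic to star complexes form a triangulated subcategory of $\rD(X)$. It contains every $\RR_\tau$, by descending induction on $\dim\tau$ and the exact sequences
\[
0\to\RR_{\tau^\star\setminus\tau}\to\RR_{\tau^\star}\to\RR_\tau\to0.
\]
Hence it contains all adapted sheaves, and (3) follows by truncation.
\end{proof}

\subsection{Pseudo-Free Resolutions}

As in \cite{AC}, a \emph{pseudo-free sheaf} is a finite sum $\bigoplus_i\RR_{U_i}$ with the $U_i$ open. Let $\PF(X)\subseteq\Cons(X)$ be the full subcategory of these sheaves. We write $\rK^-$ for the homotopy category of complexes bounded above, and $\Ac$ for its subcategory of acyclic complexes.

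\begin{prop}\label{equiv}
The natural functors
\[
\rD^b(\Cons(X))\to\rD_c(X)\qquad\text{and}\qquad\rK^-(\PF(X))/\Ac\to\rD^-(\Cons(X))
\]
are equivalences of triangulated categories.
\end{prop}

\begin{proof}
The first functor is essentially surjective by Proposition \ref{stars}(3). Let $C$ and $C'$ be bounded complexes of constructible sheaves, and choose a triangulation to which all their terms are adapted. By parts (2) and (3) of the same proposition, there is a quasi-isomorphism $q\colon Q\to C$ from a star complex. For any morphism $u\colon C\to C'$ in $\rD(X)$, the composite $uq$ is represented by a chain map, so the functor is full. If a chain map $v\colon C\to C'$ vanishes in $\rD(X)$, then $vq$ is null-homotopic, so $v$ vanishes in $\rD^b(\Cons(X))$. Every morphism in that category is a chain map composed with an isomorphism, so the functor is faithful.

For the second functor we use a standard fact, dual to \cite[Proposition 1.7.7]{KS90}. If every object of an abelian category $\mathcal A$ is a quotient of an object of a full additive subcategory $\mathcal P$, then $\rK^-(\mathcal P)/\Ac\to\rD^-(\mathcal A)$ is an equivalence. The hypothesis holds by Proposition \ref{stars}(1).
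\end{proof}

\section{Schwartz Sections of Constructible Sheaves}\label{sec:schwartz}

In this section we prove Theorem \ref{introsplit} and construct the functor. Let $E$ be a Nash vector bundle on a Nash manifold $X$, and let $\Sc(X,E)$ be the Fr\'echet space of its Schwartz sections \cite[\S5.1]{AG08}. For the trivial line bundle on $\RR^N$ this is the classical Schwartz space. A section is \emph{flat} at a point if its Taylor series there is zero. We use the following two facts.

\begin{itemize}
\item[(S1)] For an open set $U\subseteq X$, extension by zero identifies $\Sc(U,E)$ with the closed subspace of $\Sc(X,E)$ of sections that are flat on $X\setminus U$ \cite[Theorem 5.4.1]{AG08}.
\item[(S2)] For a cover $X=U\cup V$, there is a smooth function $\rho$ on $X$ such that $\rho\,\Sc(X,E)\subseteq\Sc(U,E)$ and $(1-\rho)\,\Sc(X,E)\subseteq\Sc(V,E)$. This is the partition of unity \cite[Theorem 5.2.1]{AG08}, applied to an affine refinement of the cover.
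\end{itemize}

Multiplication by $\rho$ is continuous, by the closed graph theorem.

\subsection{The Splitting Theorem}

Let $J_x$ be the space of infinite jets of sections of $E$ at $x$. A tuple $\alpha\in\Sc(X,E)^r$ has a Taylor series $T_x\alpha\in\RR^r\otimes J_x$.

\begin{defn}
For a subsheaf $G\subseteq\RR_X^r$, set
\[
\Sc(G,E):=\{\alpha\in\Sc(X,E)^r:\ T_x\alpha\in G_x\otimes J_x\ \text{ for all }x\in X\}.
\]
\end{defn}

The condition at $x$ says that $\lambda(\alpha)$ is flat at $x$ for every linear form $\lambda$ on $\RR^r$ that vanishes on $G_x$. Hence $\Sc(G,E)$ is a closed subspace of $\Sc(X,E)^r$. For a pseudo-free sheaf $P=\bigoplus_{i=1}^r\RR_{U_i}\subseteq\RR_X^r$, property (S1) gives
\[
\Sc(P,E)=\bigoplus_{i=1}^r\Sc(U_i,E).
\]
A linear map $f\colon\RR^r\to\RR^{r'}$ takes $P$ onto a subsheaf $fP\subseteq\RR_X^{r'}$ with stalks $f(P_x)$, and it takes $\Sc(P,E)$ into $\Sc(fP,E)$.

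\begin{thm}\label{split}
The map $f\colon\Sc(P,E)\to\Sc(fP,E)$ has a continuous linear section. In particular, its image is the closed subspace $\Sc(fP,E)$ of $\Sc(X,E)^{r'}$.
\end{thm}

\begin{proof}
Put $A_x=\{i:x\in U_i\}$, so that $P_x$ is the coordinate subspace $\RR^{A_x}\subseteq\RR^r$. We use induction on the number of distinct sets $A_x$. If there are none, then $X$ is empty. Otherwise choose one of them, $A$, that is minimal under inclusion, and set
\[
W=\{x: A_x\supseteq A\},\qquad X'=\bigcup_{i\notin A}U_i,\qquad Z=X\setminus X'.
\]
The sets $W$ and $X'$ are open. By minimality $Z=\{x:A_x=A\}$, so $X=W\cup X'$. Let $\rho$ be given by (S2) for this cover. Choose a linear map $g\colon\RR^{r'}\to\RR^A$ such that $fg$ is the identity on $f(\RR^A)$.

Let $\beta\in\Sc(fP,E)$. Then $\rho\,g\beta\in\Sc(W,E)^A\subseteq\Sc(P,E)$, and so the remainder
\[
\beta':=\beta-f(\rho\,g\beta)=(1-\rho)\beta+\rho\,(\beta-fg\beta)
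\]
lies in $\Sc(fP,E)$. Both terms on the right are flat on $Z$. For the first, this holds by the choice of $\rho$. For the second, it holds because $T_x\beta\in f(\RR^A)\otimes J_x$ when $x\in Z$. By (S1), the assignment $\beta\mapsto\beta'$ is therefore a continuous linear map to the space $\Sc(fP|_{X'},E)$ formed on the manifold $X'$.

The set $A$ does not occur on $X'$, so by induction there is a section $s'$ on that space, with values in $\Sc(P|_{X'},E)\subseteq\Sc(P,E)$. The required section is
\[
s(\beta)=\rho\,g\beta+s'(\beta').\qedhere
\]
\end{proof}

\begin{rmk}\label{borel}
The image need not be complemented in $\Sc(X,E)^{r'}$. By Borel's theorem, the cokernel of $\Sc(\RR\setminus\{0\})\to\Sc(\RR)$ is $\RR[[t]]$. This space has no continuous norm, so it does not embed in $\Sc(\RR)$. The two-term complex is thus quasi-isomorphic to its cohomology without being homotopy equivalent to it.
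\end{rmk}

\subsection{The Functor and its Hausdorffness}

From now on we present pseudo-free sheaves by connected open sets, as we may by passing to components. A map $\RR_U\to\RR_V$ is a locally constant function on $U$ that vanishes outside $V$. Hence a map $\bigoplus_i\RR_{U_i}\to\bigoplus_j\RR_{V_j}$ is the same as a real matrix $(f_{ji})$ in which $f_{ji}=0$ unless $U_i\subseteq V_j$. Such matrices act on Schwartz sections, and we get an additive functor
\[
\Sc(-,E)\colon\PF(X)\to\Fre.
\]
We apply it to complexes term by term.

\begin{corl}\label{contract}
Let $P$ be a complex of pseudo-free sheaves, not necessarily bounded. The differentials of $\Sc(P,E)$ have closed images. If $P$ is acyclic, then $\Sc(P,E)$ is contractible.
\end{corl}

\begin{proof}
By Theorem \ref{split}, the image of the differential $d$ on $\Sc(P^k,E)$ is the closed subspace $\Sc(dP^k,E)$, and $d$ has a continuous linear section $s_k$ over it.

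Suppose that $P$ is acyclic, and let $\alpha\in\Sc(P^k,E)$ satisfy $d\alpha=0$. For every $x$,
\[
T_x\alpha\in\ker(d|_{P^k_x})\otimes J_x=d(P_x^{k-1})\otimes J_x,
\]
so $\alpha\in\Sc(dP^{k-1},E)$. The operator $1-s_kd$ takes values in $\ker d$, so we may define $h=s_{k-1}(1-s_kd)$ on $\Sc(P^k,E)$. On this space $dh=1-s_kd$ and $hd=s_kd$, whence $dh+hd=1$.
\end{proof}

\begin{thm}\label{functor}
There is a triangulated functor $\Sc_E\colon\rD_c(X)\to\rK^b(\Fre)$ such that $\Sc_E(F)$ is homotopy equivalent to $\Sc(P,E)$ whenever $P\in\rK^-(\PF(X))$ is isomorphic to $F$ in $\rD(X)$. Every $\Sc_E(F)$ has Hausdorff cohomology.
\end{thm}

\begin{proof}
By Corollary \ref{contract}, the triangulated functor $\Sc(-,E)\colon\rK^-(\PF(X))\to\rK^-(\Fre)$ kills $\Ac$. Using Proposition \ref{equiv}, we form the composite
\[
\rD_c(X)\simeq\rD^b(\Cons(X))\to\rD^-(\Cons(X))\simeq\rK^-(\PF(X))/\Ac\to\rK^-(\Fre).
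\]
Let $F$ and $P$ be as in the statement. For $k\ll0$, the map $P\to\tau_{\ge k}P$ is a quasi-isomorphism onto a bounded complex of constructible sheaves. Hence the composite takes $F$ to $\Sc(P,E)$, up to isomorphism.

By Proposition \ref{stars}(3), we can choose a bounded $P$ for each $F$. The composite is therefore isomorphic to a functor $\Sc_E$ with values in the full triangulated subcategory $\rK^b(\Fre)$. Finally, $\Sc(P,E)$ has Hausdorff cohomology by Corollary \ref{contract}, and a continuous homotopy equivalence induces topological isomorphisms on cohomology.
\end{proof}

\section{Relative de Rham Theorem}

We now compute the functor on $R\phi_!\RR_X$, first for a tower and then in general. Fix a Nash submersion $\phi\colon X\to Y$ of relative dimension $n$ and a Nash vector bundle $E$ on $Y$. Put $E_q=\Omega^q_\phi\otimes\phi^*E$.

We only use towers $W$ for which $E$ is trivial over $\phi(W)$. By Proposition \ref{towers}, every open subset of $X$ is a finite union of these. For each of them we fix an isomorphism with a standard tower, which orients its fibers.

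\subsection{The Local Statements}

\begin{prop}[Poincar\'e Lemma]\label{poincare}
For a tower $W$, integration along the fibers is a homotopy equivalence
\[
\textstyle\int\colon\Sc(W,E_\bullet)\to\Sc(\phi(W),E)[-n].
\]
\end{prop}

\begin{proof}
We may assume that $W=W_n\to\dots\to W_0$ is standard, that $E$ is the trivial line bundle, and that $n>0$. Write points of $\RR^{m+n}$ as $(z,t)$, where $t$ is the last coordinate. Fix $\chi\in C_c^\infty((0,1))$ with integral $1$, and define
\[
If(z)=\int_\RR f(z,t)\,dt,\qquad eg(z,t)=g(z)\chi(t),
\]
\[
Hf(z,t)=\int_{-\infty}^t(f-eIf)(z,u)\,du=-\int_t^{\infty}(f-eIf)(z,u)\,du.
\]
These are continuous operators between the classical Schwartz spaces of $\RR^{m+n}$ and $\RR^{m+n-1}$. To estimate $Hf$, use the first integral for $t\le0$ and the second for $t\ge0$. The three operators commute with derivatives in $z$, and
\begin{equation}\label{identities}
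Ie=1,\qquad I\partial_t=0,\qquad H\partial_t=1,\qquad\partial_tH=1-eI.
\end{equation}

We check, using (S1), that they preserve the subspaces $\Sc(W_n)$ and $\Sc(W_{n-1})$. For $I$ and $e$ this follows from the inclusions $W_{n-1}\times[0,1]\subseteq W_n\subseteq W_{n-1}\times\RR$. Let $f\in\Sc(W_n)$ and $(z,t)\notin W_n$. The fiber of $W_n$ over $z$ is an interval or is empty, so one of the two closed vertical rays from $(z,t)$ misses $W_n$. The function $f-eIf$ is flat along this ray. The corresponding integral shows that $Hf$ and all its $z$-derivatives vanish at $(z,t)$. The other derivatives of $Hf$ are derivatives of $f-eIf$, and they vanish there too.

Now write a relative form on $W_n$ as $\omega=\alpha+\beta\wedge dt$, where $\alpha$ and $\beta$ do not involve $dt$. Let $\gamma$ be a relative form on $W_{n-1}$. Applying the operators to coefficients, set
\[
\pi\omega=I\beta,\qquad\iota\gamma=e\gamma\wedge dt,\qquad h\omega=(-1)^{\deg\beta}H\beta.
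\]
By \eqref{identities}, the maps $\pi$ and $\iota$ commute with $d$, and
\[
\pi\iota=1,\qquad dh+hd=1-\iota\pi.
\]
So $\pi$ is a homotopy equivalence, of degree $-1$, from the Schwartz de Rham complex of $W_n\to W_0$ to that of $W_{n-1}\to W_0$. The composite of $n$ such maps is $\int$.
\end{proof}

The topological counterpart is the following.

\begin{lem}\label{trace}
For a tower $W$ we have $R^k\phi_!\RR_W=0$ when $k\ne n$. There is an isomorphism $R^n\phi_!\RR_W\simeq\RR_{\phi(W)}$ whose stalk at $y\in\phi(W)$ is the integration map $H^n_c(W_y,\RR)\to\RR$.
\end{lem}

\begin{proof}
The stalk of $R^k\phi_!\RR_W$ at $y$ is $H^k_c(W_y,\RR)$. A non-empty fiber $W_y$ is a contractible oriented $n$-manifold. By Poincar\'e duality, this group vanishes for $k\ne n$, and integration identifies it with $\RR$ for $k=n$. The open subset $\phi(W)\times(0,1)^n$ of $W$ has the same properties, so its inclusion induces an isomorphism on $R^n\phi_!$. For this product, base change gives the sheaf $\RR_{\phi(W)}\otimes H_c^n((0,1)^n,\RR)$.
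\end{proof}

The two statements are compatible. Let $W\subseteq W'$ be towers. Their fiber orientations differ by a sign $\epsilon$, which is constant because $W$ is connected. By Lemma \ref{trace}, the functor $R^n\phi_!$ takes the inclusion $\RR_W\to\RR_{W'}$ to $\epsilon$ times the inclusion $\RR_{\phi(W)}\to\RR_{\phi(W')}$. The two fiber integrals of a form in $\Sc(W,E_n)$ differ by the same sign. Consequently, if $P$ is a finite sum of sheaves $\RR_W$ with $W$ a tower, then $R^n\phi_!P$ is pseudo-free, and the homotopy equivalence
\begin{equation}\label{natural}
\textstyle\int\colon\Sc(P,E_\bullet)\to\Sc(R^n\phi_!P,E)[-n]
\end{equation}
commutes strictly with all maps between such sums.

\subsection{The Global Statement}

To pass from towers to $X$ we use an elementary fact.

\begin{lem}\label{double}
Let $C^{p,q}$ be a double complex of Fr\'echet spaces that vanishes for all but finitely many $q$. If all its rows are contractible, or all its columns are, then $\Tot C$ is contractible.
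\end{lem}

\begin{proof}
Write the total differential as $D=d_1+d_2$, where $d_1$ has a contracting homotopy $h$. Then $Dh+hD=1+N$, where $N=d_2h+hd_2$. The bidegree of $N$ is $(1,-1)$ or $(-1,1)$, so $N$ is nilpotent. Thus $1+N$ is a null-homotopic automorphism of $\Tot C$.
\end{proof}

\begin{thm}[Relative de Rham Theorem]\label{derham}
The complex $R\phi_!\RR_X$ belongs to $\rD_c(Y)$, and $\Sc_E(R\phi_!\RR_X)\simeq\Sdr(\phi,E)$ in $\rK^b(\Fre)$.
\end{thm}

\begin{proof}
By Propositions \ref{stars}(1) and \ref{towers}, every constructible sheaf on $X$ is a quotient of a finite sum of sheaves $\RR_W$ with $W$ a tower. Hence there is a resolution
\[
\dots\to P^{-1}\to P^0\to\RR_X\to0
\]
by such sums, possibly of infinite length. The sheaves $Q^p=R^n\phi_!P^p$ form a complex $Q$ of pseudo-free sheaves on $Y$.

Consider the double complex $C^{p,q}=\Sc(P^p,E_q)$, with $p\le0$ and $0\le q\le n$. The augmentation of $P$ and the maps \eqref{natural} give chain maps
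\begin{equation}\label{analytic}
\Sdr(\phi,E)\longleftarrow\Tot C\longrightarrow\Sc(Q,E)[-n].
\end{equation}
Up to shift and signs, the cone of each is the total complex of an augmented double complex. For the left map we adjoin $\Sc(X,E_q)$ at $p=1$. For each fixed $q$, the resulting complex is contractible, by Corollary \ref{contract} for the bundle $E_q$. For the right map we adjoin $\Sc(Q^p,E)$ at $q=n+1$. For each fixed $p$, the resulting complex is contractible, by Proposition \ref{poincare}. By Lemma \ref{double}, both maps in \eqref{analytic} are homotopy equivalences.

It remains to identify $Q[-n]$, which we do by the same argument for sheaves. Truncate the Godement resolution of a sheaf $G$ on $X$ at degree $n$, replacing its $n$-th term by the sheaf of cocycles. The terms of the truncated resolution are exact functors of $G$. They are also $\phi_!$-acyclic. The first $n$ are flabby, and the last is acyclic by dimension shifting, since the fibers of $\phi$ are $n$-manifolds and so $R^k\phi_!=0$ for $k>n$ \cite[\S\S2.5, 3.2]{KS90}. Applying $\phi_!$, we obtain a complex of exact functors $L^0\to\dots\to L^n$ such that $L^\bullet(G)$ represents $R\phi_!G$. In the diagram
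\[
L^\bullet(\RR_X)\longleftarrow\Tot L^\bullet(P^\bullet)\longrightarrow Q[-n],
\]
the left map is a quasi-isomorphism because each $L^q$ is exact, and the right map is one by Lemma \ref{trace}. There is no convergence issue, since $0\le q\le n$.

Thus $R\phi_!\RR_X\simeq Q[-n]$ in $\rD(Y)$. The left side is bounded and the right side has constructible cohomology, so this object belongs to $\rD_c(Y)$. Theorem \ref{functor} and \eqref{analytic} now give homotopy equivalences
\[
\Sc_E(R\phi_!\RR_X)\simeq\Sc(Q,E)[-n]\simeq\Sdr(\phi,E).
\]
The two outer complexes are bounded, so they are isomorphic in $\rK^b(\Fre)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:end}

Theorem \ref{functor}, applied to $Y$, provides the functor and property (2). Property (1) is Theorem \ref{derham}. \qed

\medskip

We close with the three refinements of the theorem that appear in \cite{AC}.

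\begin{rmk}[Twisted form]
Let $\mathrm{or}_\phi$ be the local system of fiber orientations. In this section, twist each $E_q$ by $\mathrm{or}_\phi$, and replace $R\phi_!G$ by $R\phi_!(G\otimes\mathrm{or}_\phi)$. The twist is trivial on towers, and its only effect on the proof is that the signs $\epsilon$ become $1$. After a shift by $n$, the twisted relative de Rham complex is therefore homotopy equivalent to $\Sc_E(R\phi_!\mathrm{or}_\phi[n])$.
\end{rmk}

\begin{rmk}[Local form]
Let $V\subseteq Y$ be open. For a tower $W$, the components of $W\cap\phi^{-1}(V)$ are towers. Hence the two maps in \eqref{analytic} restrict to homotopy equivalences between the subcomplexes of Schwartz sections over $V$, compatibly with extension by zero. The comparison thus holds for the complexes of cosheaves on $Y$, as well as for their global sections.
\end{rmk}

\begin{rmk}[$\infty$-categorical form]
On bounded complexes, $\Sc(-,E)$ is a dg functor, so it induces an exact functor between the stable $\infty$-categories of bounded complexes in $\PF(Y)$ and in $\Fre$. By Corollary \ref{contract}, this functor factors through the Verdier quotient by the acyclic complexes. The homotopy category of that quotient is $\rK^b(\PF(Y))/\Ac$ \cite[\S5]{BGT}. The first paragraph of the proof of Proposition \ref{equiv} applies unchanged to this category, and shows that it is equivalent to $\rD_c(Y)$. An exact functor of stable $\infty$-categories is an equivalence if it is one on homotopy categories. So the quotient is the constructible derived $\infty$-category of $Y$, and $\Sc_E$ lifts to an exact functor on it.
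\end{rmk}

\end{document}
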